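\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\Mn{\mathcal{M}_n(\mathbb{C})}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\newcommand{\step}[2]{\smallskip\noindent\textrm{STEP #1:} \textsl{#2}}

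\title[Ring commutators with spectra in a sector]{Matrix semigroups whose ring commutators have spectra in a sector are realizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the nonzero eigenvalues of the ring commutators in an irreducible semigroup of $n\times n$ matrices, $n\ge 2$, make angles smaller than $\pi/3$ with the real axis. We show that the semigroup is realizable over the field generated by those of the eigenvalues that are real, and that $\pi/3$ is optimal. We also classify the irreducible groups with this property, compact or not, and give a version for compact operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be an irreducible semigroup of complex $n\times n$ matrices, $n\ge2$, and let $F$ be a subfield of $\CC$. One calls $\cS$ \emph{realizable over $F$} if a single similarity puts the entries of all its members in $F$, and simply \emph{realizable} if $F=\RR$. Bernik \cite{B} proved that $\cS$ is realizable over any field containing the spectra of its members (see also \cite{RY2}). Mastnak and Radjavi \cite[Theorem 5.2]{MR} proved that $\cS$ is realizable if all its ring commutators $AB-BA$ have real spectra, and they determined the compact groups with this property \cite[Theorem 4.1]{MR}. We know of no later improvement of these two results. They suggest two questions. How far from the real axis may the spectra of the commutators be? And do these spectra, as in Bernik's theorem, determine a field over which $\cS$ is realizable?

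Our main result, Theorem \ref{thm-main}, addresses both: \emph{if every nonzero eigenvalue of every ring commutator in $\cS$ makes an angle smaller than $\pi/3$ with the real axis, then $\cS$ is realizable over the field generated by the real eigenvalues of its ring commutators.} Realizability fails in every dimension if the angle $\pi/3$ itself is allowed. The theorem shows, in particular, that $\RR$ can be replaced in the result of Mastnak and Radjavi by any of its subfields; rational commutator spectra give rational matrices. It cannot be replaced by an arbitrary subfield of $\CC$ (Example \ref{ex-field}).

Most of the work goes into Theorem \ref{thm-group}, which describes the irreducible semigroups of invertible matrices satisfying our hypothesis, with no compactness assumption. Besides the groups of odd degree found in \cite{MR}, extended by positive scalars, there are two new families. One has degree $2$ and real commutator spectra. The other has degree $4$ and commutator eigenvalues at the angle $\pi/4$. Theorem \ref{thm-compact} treats semigroups on Banach spaces that contain compact operators. The general plan, which is to pass to members of minimal rank and to handle groups and rank-one semigroups separately, comes from \cite{MR} and \cite{RR}.

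\section{Preliminaries}

\subsection{Commutator spectra}
We write $[A,B]=AB-BA$ and $\RR^+=(0,\infty)$. For a semigroup $\cS$ put
$$
\Sigma(\cS)=\bigcup_{A,B\in\cS}\sigma([A,B]),\qquad F(\cS)=\QQ\bigl(\Sigma(\cS)\cap\RR\bigr).
$$
Passing to a subsemigroup, or restricting to a finite-dimensional invariant subspace, does not enlarge $\Sigma(\cS)$. In a group, a difference of conjugate elements is a ring commutator, since $A-H^{-1}AH=[H,H^{-1}A]$.

Our hypothesis will be $\Sigma(\cS)\subseteq W$, where
$$
W=\{0\}\cup\{z\in\CC: |z|<2|\operatorname{Re}z|\}.
$$
The complement of $W$ consists of the two convex sectors $\{z\ne0:\pi/3\le\pm\arg z\le 2\pi/3\}$. Thus a nonzero $z$ lies outside $W$ exactly when $|\arg(-z^2)|\le\pi/3$. If a matrix $C$ has spectrum in the closure $\overline W$, then $C^2$ has no negative eigenvalue.

\begin{lemma}\label{lem-rot}
Let $\lambda,z\ne0$, and suppose that $\lambda^jz\in W$ for all $j\ge1$. Then $\lambda^2$ is real. If, moreover, $z$ makes an angle of at most $\pi/6$ with the real axis, then $\lambda$ is real.
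\end{lemma}
\begin{proof}
The positive multiples of $\arg\lambda$ in $\RR/\pi\mathbb{Z}$ are dense or form a finite cyclic group. A translate of this set misses a closed arc of length $\pi/3$, so the set is a group of order at most $2$. Hence $\lambda^2\in\RR$. Under the additional assumption, a purely imaginary $\lambda$ would give $\lambda z\notin W$.
\end{proof}

We denote the operator $v\mapsto f(v)x$ by $x\otimes f$. Let $A=x_1\otimes f_1$ and $B=x_2\otimes f_2$, and put $\tau=f_1(x_2)f_2(x_1)$ and $\delta=f_1(x_1)f_2(x_2)$. Then $[A,B]$ has rank at most two and trace zero, and its square has trace $2\tau^2-2\tau\delta$. Therefore
\begin{equation}\label{eq-rankone}
\sigma([A,B])\cup\{0\}=\{0,\mu,-\mu\},\qquad \mu^2=\tau(\tau-\delta).
\end{equation}

\subsection{Irreducible semigroups}
A semigroup of bounded operators on a complex Banach space is \emph{irreducible} if it has no nontrivial closed invariant subspace. In dimension at least two, the orbit of each nonzero vector then spans a dense subspace, and each nonzero semigroup ideal is again irreducible. We need two further known results.

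\begin{prop}[{\cite[Lemma 3.1.6]{RR}}]\label{prop-min}
Let $\cT\subseteq\Mn$, $n\ge2$, be a closed irreducible semigroup with $\RR^+\cT=\cT$. Then $\cT$ contains an idempotent $E$ of minimal nonzero rank, and $E\cT E\setminus\{0\}=\RR^+\cG$ for a compact group $\cG$, with identity $E$, that acts irreducibly on the range of $E$.
\end{prop}

\begin{thm}[Guralnick \cite{G}; see also \cite{RRS}]\label{thm-nil}
A semigroup of complex matrices in which every ring commutator is nilpotent is simultaneously triangularizable.
\end{thm}

The next lemma is the rank-one functional criterion of \cite{BMR,BMR1,RY}, in the form that we shall use.

\begin{lemma}\label{lem-func}
Let $\cS\subseteq\Mn$, $n\ge2$, be an irreducible semigroup and $F$ a subfield of $\CC$. If $f(\cS x)\subseteq F$ for a nonzero vector $x$ and a nonzero linear functional $f$, then $\cS$ is realizable over $F$.
\end{lemma}
\begin{proof}
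The functionals $fS$, $S\in\cS$, span the dual space, so we may use $n$ of them as coordinates. In these coordinates $\cS x\subseteq F^n$. As $\cS x$ contains a basis of $\CC^n$, its $F$-linear span is $F^n$. Hence $F^n$ is invariant under $\cS$.
\end{proof}

\subsection{Three families of monomial groups}
The \emph{pattern} of a monomial matrix is its underlying permutation matrix, and its \emph{weights} are its nonzero entries. Let $C_n$ be the permutation matrix $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto e_1$, and let $\cC_n=\langle C_n\rangle$.

For odd $n\ge3$, let $\cJ_n$ be the group of diagonal matrices $J$ with diagonal entries $\pm1$ such that, for each $P\in\cC_n\setminus\{I\}$, the product of the entries of $J$ along each cycle of $P$ equals $\det J$. This group was introduced in \cite{MR}. It is normalized by $\cC_n$, and we put
$$
\cE_n=\RR^+\cC_n\cJ_n\qquad(n\text{ odd}).
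$$

For $n=2,4$, let $Z_n=C_n\diag(1,\dots,1,-1)$, so that $Z_n^n=-I$. Let $\cD_2$ be the group of all positive diagonal $2\times2$ matrices, and let
$$
\cD_4=\{\diag(d_1,d_2,d_3,d_4): d_i>0,\ d_1d_3=d_2d_4\}.
$$
Then $Z_n$ normalizes $\cD_n$, and we put
$$
\cE_n=\langle Z_n\rangle\cD_n\qquad(n=2,4).
$$
These two groups are irreducible, because they permute the coordinate axes transitively and contain diagonal matrices with distinct entries. The odd case of the next lemma is due to Mastnak and Radjavi.

\begin{lemma}\label{lem-models}
If $n=2$ or $n\ge3$ is odd, then $\Sigma(\cE_n)\subseteq\RR$. Moreover, $\Sigma(\cE_4)\subseteq\RR\cup e^{i\pi/4}\RR\cup e^{-i\pi/4}\RR\subseteq W$.
\end{lemma}
\begin{proof}
For $A,B\in\cE_n$ write $[A,B]=AB(I-\Delta)$ with $\Delta=(AB)^{-1}BA$. Then $\det\Delta=1$, and $\Delta$ lies in $\cJ_n$ for odd $n$ and in $\cD_n$ otherwise. If $AB$ is diagonal, then $[A,B]$ is a real diagonal matrix. Assume that $AB$ is not diagonal.

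If $n$ is odd, each cycle of the pattern of $AB$ has odd length, and the entries of $\Delta$ along it have product $1$. One of them is therefore $1$, and it follows that $[A,B]$ is nilpotent.

Otherwise $\Delta$ is $\diag(x,x^{-1})$ or $\diag(x,y,x^{-1},y^{-1})$ with $x,y>0$. The weights of $AB$ along each cycle have negative product, and $(1-t)(1-t^{-1})\le0$ for $t>0$. So if the pattern of $AB$ has order $2$, then $[A,B]^2$ is a nonnegative diagonal matrix. If it has order $4$, then $[A,B]^4$ is a nonpositive scalar.
\end{proof}

\section{Semigroups that are not realizable}

The examples in this section mark the limits of the main theorem and are not used in its proof. Put $\omega=e^{2\pi i/3}$. The first example shows that the angle $\pi/3$ cannot be admitted.

\begin{example}\label{ex-sharp}
For $n\ge2$, let $\cS$ consist of $0$ and the matrices $\omega^kE_{ij}$, where the $E_{ij}$ are the matrix units. This semigroup is irreducible, and $\Sigma(\cS)=\{0,\pm1,\pm\omega,\pm\omega^2\}\subseteq\overline W$. It has a member of trace $\omega$, so it is not realizable. By Lemma \ref{lem-models}, the finite irreducible group $\langle\omega\rangle\cC_3\cJ_3$ is another nonrealizable example with commutator spectra in $\overline W$.
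\end{example}

Together with the next example, this shows that $W$ is maximal among the unions of lines through $0$ that are stable under complex conjugation and force realizability.

\begin{example}
Let $c=-r\omega$ with $r>0$, and consider the functionals $f_1=(1,1)$ and $f_2=(1,c)$ on $\CC^2$. The matrices $c^ke_i\otimes f_j$, $k\ge0$, form an irreducible semigroup $\cS$ with a member of nonreal trace $c$. For pairs of matrices $e_i\otimes f_j$, the number $\mu^2$ in \eqref{eq-rankone} is $0$, $1-c$, or $r\omega(1-c)$. Hence $\Sigma(\cS)$ lies on the three lines with inclinations $\theta-\pi/3$, $\theta$, $\theta+\pi/3$, where $\theta=\pi/3+\frac12\arg(1+r\omega)$. Only the middle line is not contained in $W$, and $\theta$ can be any number in $(\pi/3,2\pi/3)$.
\end{example}

The commutator analogue of Bernik's theorem is false for general fields.

\begin{example}\label{ex-field}
\textsl{There are a field $F\subseteq\CC$ and an irreducible group $\cG$ of $3\times3$ matrices such that $\Sigma(\cG)\subseteq F$, but $\cG$ is not realizable over $F$.}

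Let $t$ be transcendental, and view the elements of $K=\QQ(t)$ also as rational functions of a real variable. For $c\in K^\times$ let $\varepsilon(c)$ be the sign of $c$ for small $t>0$ times its sign for large $t>0$. This is a homomorphism to $\{\pm1\}$, and $d=1-t$ has $\varepsilon(d)=-1$. Let $F$ be generated over $K$ by the square roots of the elements of $\ker\varepsilon$. Since $\ker\varepsilon$ contains all squares, Kummer theory gives $\sqrt d\notin F$. Put
$$
R(x)=\frac1{1+x^2}\begin{pmatrix}1-x^2&-2x\\2x&1-x^2\end{pmatrix},
$$
$$
A=R\Bigl(\frac t{1+t^2}\Bigr)\oplus1,\qquad B=1\oplus R(t),\qquad \cG=\langle A,\sqrt d\,B\rangle .
$$
The eigenvectors of $A$ are the multiples of $e_3$ and $e_1\pm ie_2$, and those of $B$ are the multiples of $e_1$ and $e_2\pm ie_3$. So neither $A,B$ nor their transposes $A^{-1},B^{-1}$ have a common eigenvector, and $\cG$ is irreducible. It is not realizable over $F$, since $\tr(\sqrt d\,B)=\sqrt d\,(3-t^2)/(1+t^2)\notin F$.

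A ring commutator in $\cG$ has the form $(\sqrt d)^{\ell}[G,H]$, where $G,H$ are group words in $A,B$ and $\ell$ is the exponent sum of $B$ in $GH$. For real $t$, the matrix $GH$ is a rotation through an angle $\phi\in[0,\pi]$ about a unit vector $v$, and $HG$ is the rotation through $\phi$ about $Hv$. A difference of two rotations of $\RR^3$ is singular. Hence $[G,H]$ has characteristic polynomial $z^3-mz$, where $m=\frac12\tr([G,H]^2)\in K$. Rodrigues' formula gives
$$
[G,H]=(1-\cos\phi)\bigl(vv^T-(Hv)(Hv)^T\bigr)+(\sin\phi)L,
$$
where $L$ is the skew-symmetric map $w\mapsto(v-Hv)\times w$. With $\gamma=\langle v,Hv\rangle$ we obtain
$$
m=(1-\cos\phi)(1-\gamma)\bigl((1-\cos\phi)(1+\gamma)-2(1+\cos\phi)\bigr).
$$
Suppose that $m\ne0$ in $K$. For all but finitely many real $t$, its sign is that of the last factor. As $t\to0$, both $A$ and $B$ tend to $I$, so this factor tends to $-4$. As $t\to\infty$, we have $A\to I$ and $B\to\diag(1,-1,-1)$. For even $\ell$ the factor again tends to $-4$. For odd $\ell$ we have $\phi\to\pi$ and $\RR v\to\RR e_1$, whence $\gamma\to1$ and the factor tends to $4$. Thus $\varepsilon(m)=(-1)^\ell$, so $\varepsilon(d^\ell m)=1$. The eigenvalues $0,\pm\sqrt{d^\ell m}$ of our commutator therefore lie in $F$.
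\end{example}

\begin{question}
Can the field in Example \ref{ex-field} be a number field?
\end{question}

\section{Structure of semigroups of invertible matrices whose ring commutators have spectra in $W$}

This section is devoted to the following extension of \cite[Theorem 4.1]{MR}.

\begin{thm}\label{thm-group}
For an irreducible semigroup $\cS\subseteq\Mn$ of invertible matrices, $n\ge2$, these conditions are equivalent.
\begin{enumerate}
\item $\Sigma(\cS)\subseteq W$.
\item Either $n$ is odd or $n\in\{2,4\}$, and $\cS$ is simultaneously similar to a subsemigroup of $\cE_n$.
\end{enumerate}
When they hold, $\Sigma(\cS)\subseteq\RR$ if and only if $n\ne4$.
\end{thm}

We first deduce the consequence on which Section \ref{sec-main} relies.

\begin{cor}\label{cor-group}
If $\cS\subseteq\Mn$, $n\ge2$, is an irreducible semigroup of invertible matrices and $\Sigma(\cS)\subseteq W$, then $\cS$ is realizable over $F(\cS)$.
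\end{cor}
\begin{proof}
Write $F=F(\cS)$ and assume that $\cS\subseteq\cE_n$. The patterns of members of $\cS$ form a transitive subgroup of $\cC_n$, so some $A\in\cS$ has pattern $C_n$. Then $A^n=\lambda I$ with $\lambda$ real, and after a real diagonal similarity the weights of $A$ are $1,\dots,1,\lambda$. Every member of $\cS$ has the form $UA^{-j}$ with $U\in\cS$ diagonal. It suffices to show that $\lambda$ and the entries of all such $U$ lie in $F$.

Since $\cS$ is not commutative, it has nonscalar diagonal members. Let $U=\diag(u_1,\dots,u_n)$ be any of them. For $1\le j<n$ and $l\ge1$,
$$
[A^j,UA^{ln-j}]=\lambda^l(A^jUA^{-j}-U).
$$
So the real numbers $\lambda^l(u_i-u_k)$ all lie in $F$. It follows that $\lambda\in F$ and $u_i-u_k\in F$. The same identity for $U^2$ gives $u_i^2-u_k^2\in F$. Given $i$, choose $k$ with $u_k\ne u_i$. Then $u_i+u_k\in F$, and so $u_i\in F$. Finally, if $\nu I\in\cS$, then $\nu U\in\cS$ is nonscalar, and so $\nu\in F$.
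\end{proof}

We prepare for the proof of the theorem by treating finite groups. A \emph{character occurring in} an abelian matrix group $\cA$ is a function $\alpha$ such that, for some $v\ne0$, $Av=\alpha(A)v$ for all $A\in\cA$.

\begin{lemma}\label{lem-char}
Let $\cG$ be a finite matrix group with $\Sigma(\cG)\subseteq W$. Let $H\in\cG$ normalize an abelian subgroup $\cA$, let $\alpha$ be a character occurring in $\cA$, and put $\beta(A)=\alpha(H^{-1}AH)$. If $\beta\ne\alpha$, then $\alpha\beta$ has order $2$, $3$, $4$ or $5$, and $\alpha\beta^{-1}$ is a power of $\alpha\beta$.
\end{lemma}
\begin{proof}
For $A\in\cA$, the number $z=\alpha(A)-\beta(A)$ is an eigenvalue of $A-H^{-1}AH$, so it lies in $W$. Since $\alpha(A)$ and $\beta(A)$ have modulus one, $-z^2=|z|^2(\alpha\beta)(A)$. Hence $\alpha(A)=\beta(A)$ whenever $|\arg(\alpha\beta)(A)|\le\pi/3$. In particular $\ker(\alpha\beta)\subseteq\ker(\alpha\beta^{-1})$. So $\alpha\beta^{-1}$ is a power of $\alpha\beta$, and the order $q$ of $\alpha\beta$ is not $1$. Choose $A$ with $(\alpha\beta)(A)=e^{2\pi i/q}$. Together with $\ker(\alpha\beta)$ it generates $\cA$, so $q\ge6$ would give $\alpha=\beta$.
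\end{proof}

\begin{prop}\label{prop-finite}
Let $\cG\subseteq\Mn$, $n\ge2$, be a finite irreducible group with $\Sigma(\cG)\subseteq W$. Then $n$ is odd and $\cG$ is simultaneously similar to a subgroup of $\cC_n\cJ_n$.
\end{prop}
\begin{proof}
The proof has five steps. The last one adapts Step Nine of the proof of \cite[Theorem 4.1]{MR}.

\step{ONE}{$\cG=\cQ\ltimes\cP$, where $\cP$ is a $2$-group and $\cQ$ is abelian of odd order.}

Let $p$ be an odd prime, and let $H$ normalize an abelian $p$-subgroup $\cA$. We claim that $H$ centralizes $\cA$. Otherwise, since $\cA$ is diagonalizable, there are $\alpha\ne\beta$ as in Lemma \ref{lem-char}. The group $\langle\alpha\beta\rangle$ has order $3$ or $5$. It contains $\alpha^2$ and $\beta^2$, and hence $\alpha$ and $\beta$. These characters are distinct and have the same order, so each generates it. Thus $H$ induces a nontrivial automorphism of $\langle\alpha\beta\rangle$. The automorphism group is cyclic of order $2$ or $4$, so some power of $H$ sends $\alpha$ to $\alpha^{-1}\neq\alpha$. This contradicts Lemma \ref{lem-char} for that power, and the claim follows.

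A maximal abelian normal subgroup of a finite $p$-group is its own centralizer in that group. The claim therefore shows that a Sylow $p$-subgroup of $\cG$ is abelian, and then that it is central in its normalizer. By Burnside's normal complement theorem, $\cG$ has a normal $p$-complement. The intersection $\cP$ of these complements, over all odd $p$, is a normal $2$-subgroup, and $\cG/\cP$ is abelian of odd order. The Schur--Zassenhaus theorem provides $\cQ$.

\step{TWO}{$\cP$ is abelian.}

Otherwise the restriction of $\cP$ to some minimal invariant subspace is a nonabelian $2$-group with scalar centre. In this group choose $A$ whose image modulo the centre is central of order two, and choose $B$ not commuting with $A$. Then $A^2=\lambda I$ and $AB=-BA$. Restrict further to an eigenspace of $B^2$, which is invariant under $A$ and $B$, so that $B^2=\nu I$. The orders of $\lambda$ and $\nu$ are powers of $2$, so by symmetry we may assume that $\lambda\in\langle\nu\rangle$.

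Each of $B$ and $AB^j$ is conjugate to its negative, so its double is a ring commutator. Its square therefore cannot be $-I$. This says that $\nu\ne-1$ and that $\lambda(-\nu)^j\ne-1$ for all $j$. But the nontrivial $2$-group $\langle-\nu\rangle$ contains $-1$, hence $\nu$, hence $-\lambda^{-1}$. This is a contradiction.

\step{THREE}{$A^2=I$ for all $A\in\cP$.}

As $\cG$ is not abelian, $\cP$ is not scalar. So at least two characters occur in $\cP$, and by irreducibility $\cQ$ permutes them transitively. Let $\alpha$ be one of them, and let $H\in\cQ$ send it to $\beta\ne\alpha$. By Lemma \ref{lem-char}, $\alpha\beta$ has order $2$ or $4$, and $\alpha\beta^{-1}$ equals $(\alpha\beta)^{\pm1}$ or $(\alpha\beta)^2$. In the last case $\alpha=\beta^{-3}$, so $H$ induces a nontrivial automorphism of the cyclic $2$-group $\langle\alpha\rangle=\langle\beta\rangle$. This is impossible, because $H$ has odd order. In the other cases $\beta^2=1$ or $\alpha^2=1$. Since $\alpha$ and $\beta$ have the same order, $\alpha^2=1$.

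\step{FOUR}{In a suitable basis, $\cP$ is diagonal and $\cQ$ is a regular permutation group. In particular, $n$ is odd.}

Some difference $A-H^{-1}AH$ with $A\in\cP$ is nonzero, and so has an eigenvalue $z=\pm2$. If $\lambda I\in\cG$, then $\lambda^jz\in\Sigma(\cG)$ for all $j$, and Lemma \ref{lem-rot} gives $\lambda=\pm1$. Since $\cQ$ is abelian, a member of $\cQ$ that fixes one character occurring in $\cP$ fixes them all. It is then central in $\cG$, hence a scalar of odd order, hence $I$. So if $v$ is a common eigenvector of $\cP$, the vectors $Hv$, $H\in\cQ$, belong to distinct characters. Their span is invariant, and they form the required basis.

\step{FIVE}{$\cQ$ is cyclic, and $\cP\subseteq\cJ_n$ when the basis is ordered so that $\cQ=\cC_n$.}

Let $H\in\cQ$ have order $m>1$, and suppose that it commutes with a nonscalar $A\in\cP$. Choose $L\in\cQ$ with $A'=L^{-1}AL\ne A$. The diagonal matrix $A-A'$ commutes with $H$, so it is constant on each cycle of $H$. The ring commutator $AH-L^{-1}AHL=(A-A')H$ thus acts as $\pm2C_m$ on the span of some cycle. This contradicts Lemma \ref{lem-rot}, as $m\ge3$. Hence the only members of $\cP$ commuting with $H$ are scalars.

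The group $\cP^+=\{A\in\cP:\det A=1\}$ is nontrivial, because it contains all products $AL^{-1}AL$ with $A\in\cP$, $L\in\cQ$. It does not contain $-I$, because $n$ is odd. View it as a module for $\cQ$ over the field of two elements. By the previous paragraph, $\cQ$ acts faithfully on any irreducible submodule. By Schur's lemma $\cQ$ embeds in the multiplicative group of a finite field, so it is cyclic.

Finally, for $A\in\cP$ the product $\prod_{j=0}^{m-1}H^{-j}AH^j$ commutes with $H$, so it is $\pm I$. As $m$ and $n$ are odd, taking determinants shows that the sign is $\det A$. The diagonal entries of this product are the products of the entries of $A$ along the cycles of $H$. Thus $A\in\cJ_n$.
\end{proof}

The next lemma takes the place of a compactness assumption.

\begin{lemma}\label{lem-virtual}
Let $\cS\subseteq\Mn$, $n\ge2$, be an irreducible semigroup of invertible matrices with $\Sigma(\cS)\subseteq W$. Then the group $\Gamma$ generated by $\cS$ has a normal subgroup $\cN$ of finite index that is simultaneously similar to a group of positive diagonal matrices.
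\end{lemma}
\begin{proof}
Put $\cT=\overline{\RR^+\cS}$, so that $\Sigma(\cT)\subseteq\overline W$. Take $E$ and $\cG$ from Proposition \ref{prop-min}.

We first show that $\cG$ is finite. Regard it as a Lie group of unitary operators on the range of $E$. For $L$ in its Lie algebra and $G\in\cG$, the operator
$$
L-G^{-1}LG=\lim_{t\to0^+}t^{-1}\bigl(e^{tL}-G^{-1}e^{tL}G\bigr)
$$
is skew-Hermitian and has spectrum in $\overline W$, so it is zero. Hence $L$ is scalar. If $\cG$ were infinite, it would therefore contain $\zeta E$ whenever $|\zeta|=1$. The set $\Sigma(\cT E\cT)\subseteq\overline W$ would then be invariant under rotations, and so equal to $\{0\}$. This contradicts Theorem \ref{thm-nil}, since the ideal $\cT E\cT$ is irreducible.

Next, there are no $X,Y\in\cT E$ and $P,Q\in E\cT$ with
\begin{equation}\label{eq-cross}
PX=QX=PY=E,\qquad QY=cE,\qquad c>1.
\end{equation}
Indeed, $C=[XP,YQ]=XQ-YP$ would satisfy $CX=X-Y$ and $CY=cX-Y$. Then $C^2X=(1-c)X$, and $C^2$ would have a negative eigenvalue.

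We now show that $\cT E\setminus\{0\}$ is a finite union of rays $\RR^+X$. The common kernel of $E\cT$ is a proper invariant subspace, so there are $P_1,\dots,P_m\in E\cT$ with zero common kernel. Call $X,Y\in\cT E\setminus\{0\}$ equivalent if $P_iY\in\RR^+P_iX$ for all $i$. Since $P_iX\in\{0\}\cup\RR^+\cG$, there are at most $(|\cG|+1)^m$ classes. Let $X$ and $Y$ be equivalent, and write $P_iY=t_iP_iX$ for those $i$ with $P_iX\ne0$. Suppose that $t_i<t_j$ for two such indices. With inverses taken in the group $\RR^+\cG$, the matrices
$$
X,\qquad t_i^{-1}Y,\qquad P=(P_iX)^{-1}P_i,\qquad Q=(P_jX)^{-1}P_j
$$
would satisfy \eqref{eq-cross} with $c=t_j/t_i$. So the $t_i$ have a common value $t$. Then $P_i(Y-tX)=0$ for every $i$, and $Y=tX$, as required.

Left multiplication by a member of $\cS$ maps this finite set of rays injectively into itself. Hence $\Gamma$ permutes the rays. Let $\cN$ be the kernel of this action. Each member of $\cN$ acts as a positive scalar on the range of each $X\in\cT E$, and these ranges span $\CC^n$ by irreducibility.
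\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-group}]
Lemma \ref{lem-models} shows that (2) implies (1), and that (2) implies $\Sigma(\cS)\subseteq\RR$ when $n\ne4$.

Assume (1), and take $\Gamma$ and $\cN$ from Lemma \ref{lem-virtual}. If $\cN$ is scalar, then $\{|\det A|^{-1/n}A:A\in\cS\}$ is a finite semigroup of invertible matrices, and so a group. Its commutator spectra lie in $W$, and Proposition \ref{prop-finite} gives (2) with $n$ odd.

From now on $\cN$ is not scalar. Let $\CC^n=\cV_1\oplus\dots\oplus\cV_k$, $k\ge2$, be the decomposition into joint eigenspaces of $\cN$. The group $\Gamma$ permutes the summands, transitively by irreducibility. Put $m=[\Gamma:\cN]$ and $\cS_0=\cS\cap\cN$.

\step{ONE}{$\cS_0$ generates $\cN$, and some $U\in\cS_0$ acts on $\cV_1,\dots,\cV_k$ by pairwise distinct scalars $u_1,\dots,u_k$.}

Let $\cN_0$ be the group generated by $\cS_0$. For $A\in\cS$ and $V\in\cS_0$, both $AVA^{-1}=(AVA^{m-1})A^{-m}$ and $A^{-1}VA=A^{-m}(A^{m-1}VA)$ lie in $\cN_0$. So $\cN_0$ is normal in $\Gamma$. Members of $\cS$ have finite order modulo $\cN_0$, so the image of $\cS$ in $\Gamma/\cN_0$ is a group. Hence $\Gamma=\cS\cN_0$, and $\cN=\cS_0\cN_0=\cN_0$.

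Choose $U\in\cS_0$ with the largest number of distinct eigenvalues. If $u_i=u_j$ with $i\ne j$, take $V\in\cS_0$ acting by different scalars on $\cV_i$ and $\cV_j$. For large $p$ the matrix $U^pV$ has more distinct eigenvalues than $U$, which is impossible.

\step{TWO}{Passage to a finite group.}

Let $\cD\supseteq\cN$ be the group of all operators that act as a positive scalar on each $\cV_i$. It is normal of finite index in $\Gamma\cD$, and it is isomorphic to $\RR^k$. An extension with finite quotient and a real vector space as kernel splits, because the second cohomology group vanishes \cite[Sections III.10 and IV.3]{Br}. So $\Gamma\cD=\cG\ltimes\cD$ with $\cG$ finite. Let $\psi\colon\Gamma\cD\to\cG$ be the projection. The semigroup $\psi(\cS)$ generates the finite group $\cG$, so it equals $\cG$. Conjugate members of $\cG$ can be written as $G_1G_2$ and $G_2G_1$. Lifting $G_1$ and $G_2$ to $\cS$, we obtain:
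\begin{itemize}
\item[$(*)$] If $G$ and $G'$ are conjugate in $\cG$, then $\sigma(GD-G'D')\subseteq W$ for some $D,D'\in\cD$.
\end{itemize}
Let $\cK$ be the kernel of the action of $\cG$ on $\{\cV_1,\dots,\cV_k\}$.

\step{THREE}{$\cG/\cK$ has exponent dividing $4$. If $G\in\cG$ interchanges two distinct summands $\cV_i$ and $\cV_j$, then $G^2=-I$ on $\cV_i$.}

Let $G=\psi(A)$ with $A\in\cS$. If $A\cV_i=\cV_j$, then $[U,A]=(u_j-u_i)A$ on $\cV_i$. Consider a cycle of summands of length $r\ge2$. The restriction of $[U,A]$ to their sum is invertible and permutes them cyclically, so it is similar to its multiple by $e^{2\pi i/r}$. Lemma \ref{lem-rot} gives $r\in\{2,4\}$. Note also that $[U,A]$ has nonreal eigenvalues if $r=4$.

Now let $G$ interchange $\cV_i$ and $\cV_j$, and let $\lambda$ be an eigenvalue of $G^2|_{\cV_i}$. On $\cV_i$, the operator $A^2$ is a positive multiple of $G^2$, and for $l\ge1$
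$$
[A,UA^{2l-1}]=(u_j-u_i)A^{2l},\qquad [U,A]^2=-(u_j-u_i)^2A^2.
$$
The first identity shows that $\lambda^l\in W$ for all $l\geq 1$, so $\lambda=\pm1$ by Lemma \ref{lem-rot}. The second excludes $\lambda=1$. Since $G$ has finite order, $G^2=-I$ on $\cV_i$.

\step{FOUR}{$\cK=\{\pm I\}$, and the centre of $\cG$ has an element of order $4$.}

The group $\cG/\cK$ is a nontrivial $2$-group, so some $R\in\cG$ maps to a central element of order two. By transitivity $R$ fixes no summand. Step Three shows that every member of $R\cK$ has square $-I$. Hence $-I\in\cK$, and $R^{-1}HR=H^{-1}$ for all $H\in\cK$.

Suppose that a member of $\cK$ has a nonreal eigenvalue. By Lemma \ref{lem-rot}, some power $H$ of it has an eigenvalue $\kappa\notin W$, with an eigenvector in some $\cV_i$. Applying $(*)$ to $H$ and $H^{-1}$ gives $d\kappa-d'\bar\kappa\in W$ for some $d,d'>0$. This is impossible, since $\kappa$ and $-\bar\kappa$ lie in the same convex sector of $\CC\setminus W$. Thus every $H\in\cK$ satisfies $H^2=I$ and commutes with $R$.

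Any conjugate of $R$ in $\cG$ has the form $RH$ with $H\in\cK$. By $(*)$, some $C=R(D-HD')$ with $D,D'\in\cD$ has spectrum in $W$. Let $d_i,d_i'>0$ be the scalars by which $D,D'$ act on $\cV_i$. If $R\cV_i=\cV_j$, then
$$
C^2=-(d_jI-d'_jH)(d_iI-d'_iH)\quad\text{on }\cV_i .
$$
An eigenvalue $-1$ of $H$ would give a negative eigenvalue of $C^2$. So $H=I$, and $R$ is central in $\cG$. The same argument applies to every member of $R\cK$, so $\cK$ is central in $\cG$. It also commutes with $\cD$, and hence with $\cS$. Therefore $\cK$ is scalar, and $\cK=\{\pm I\}$.

\step{FIVE}{$n\in\{2,4\}$, and in a suitable basis $\cG=\langle Z_n\rangle$ and $\cD$ is the group of positive diagonal matrices.}

We now know that $\cG$ is a $2$-group. By Step Three, an element of order two cannot interchange two summands, so it lies in $\cK$ and equals $-I$. A finite $2$-group with just one element of order two is cyclic or generalized quaternion, and the latter groups have centre of order two. So $\cG$ is cyclic, with generator $G$, say. The transitive cyclic group $\cG/\cK$ has order $k$. Hence $k\in\{2,4\}$ and $G^k=-I$. For $0\ne v\in\cV_1$, the span of $v,Gv,\dots,G^{k-1}v$ is invariant under $\cG\cD$. So $n=k$, and these vectors form the required basis.

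For $n=2$ this gives $\cS\subseteq\cE_2$. For $n=4$ it shows, by the observation in Step Three, that $\Sigma(\cS)\not\subseteq\RR$.

\step{SIX}{If $n=4$, then $\cS\subseteq\cE_4$ after a diagonal similarity.}

For $V\in\cD$ let $\log V\in\RR^4$ be the vector of logarithms of its diagonal entries, and put $\mathbf1=(1,1,1,1)$. Let $\cL$ be the closure of
$$
\{q\log V+c\mathbf1: V\in\cS_0,\ 0<q\in\QQ,\ c\in\RR\}.
$$
Since $\cS_0$ is a semigroup, $\cL$ is a convex cone, and it contains $\RR\mathbf1$. Fix $A\in\cS$ with $\psi(A)=Z_4$. For $V\in\cS_0$ we have $AV^pA^{m-1}=(AVA^{-1})^pA^m\in\cS_0$. Dividing the logarithm by $p$ and letting $p\to\infty$, we see that $\cL$ is invariant under the cyclic shift of coordinates. The four shifts of any vector add up to a multiple of $\mathbf1$, so $\cL=-\cL$. Thus $\cL$ is a shift-invariant subspace.

For $V=\diag(v_1,\dots,v_4)\in\cS_0$, the matrix $[V,A]$ has characteristic polynomial $z^4+a\prod_i(v_{i+1}-v_i)$, where $A^4=-aI$, $a>0$, and indices are read modulo $4$. It has no nonzero purely imaginary root, so the product is nonnegative. Consequently $\prod_i(\ell_{i+1}-\ell_i)\ge0$ for all $\ell\in\cL$. In particular $(1,2,3,4)\notin\cL$.

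Under the shift, $\RR^4$ is the sum of three inequivalent irreducible subspaces: $\RR\mathbf1$, $\RR(1,-1,1,-1)$, and $\{(x,y,-x,-y)\}$. The proper subspace $\cL$ contains the first. It contains the third because $\log U$ has distinct coordinates. So $\cL=\{\ell:\ell_1+\ell_3=\ell_2+\ell_4\}$, and Step One gives $\cN\subseteq\cD_4$.

As in Step Two, $\Gamma\cD_4=\cG'\ltimes\cD_4$ with $\cG'$ finite. Since $\cD$ is torsion-free, $\psi$ maps $\cG'$ isomorphically onto $\cG$. So $\cG'$ is generated by $Z_4D$ for some $D\in\cD$, and $\det D=1$ because $\cG'$ is finite. A diagonal similarity therefore takes $Z_4D$ to $Z_4$. It fixes $\cD_4$, and so it takes $\cS$ into $\cE_4$.
\end{proof}

\section{Semigroups whose ring commutators have spectra in $W$ are realizable}\label{sec-main}

\begin{lemma}\label{lem-finiterank}
Let $\cS$ be an irreducible semigroup of bounded operators on a complex Banach space of dimension at least two. Suppose that $\cS$ contains a nonzero operator of finite rank and that $\Sigma(\cS)\subseteq W$. Then $f(\cS x)\subseteq F(\cS)$ for some nonzero vector $x$ and some nonzero bounded linear functional $f$.
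\end{lemma}
\begin{proof}
Let $K\in\cS$ have minimal nonzero rank $r$, and let $\cR$ be its range.

Suppose first that $r\ge2$. For $S\in\cS$ the rank of $KSK$ is $0$ or $r$, so $KS|_\cR$ is zero or invertible. The invertible operators of this form make up a semigroup $\cS'$ on $\cR$ with $\Sigma(\cS')\subseteq\Sigma(\cS)$. It is irreducible, because $K\cS x$ spans $\cR$ for every $x\ne0$. By Corollary \ref{cor-group}, its members have entries in $F(\cS)$ with respect to some basis of $\cR$. Take for $x$ a vector of this basis, and put $f=gK$, where $g$ is a coordinate functional.

Now suppose that $K=y\otimes g$ has rank one. The orbit $\cS y$ spans a dense subspace, and the functionals in $g\cS$ separate points. So there are $x_1,x_2\in\cS y$ and $f_1,f_2\in g\cS$ with $\det(f_i(x_j))\ne0$. That is, $\delta=f_1(x_1)f_2(x_2)$ differs from $\tau=f_1(x_2)f_2(x_1)$. Interchanging $f_1$ and $f_2$ if necessary, we may assume that $|\delta|\le|\tau|$. Then $\tau\ne0$, and $c=\delta/\tau$ satisfies $|c|\le1$ and $c\ne1$. The operators $A=x_1\otimes f_1$ and $B=x_2\otimes f_2$ lie in $\cS K\cS\subseteq\cS$. By \eqref{eq-rankone}, $[A,B]$ has an eigenvalue $\mu\ne0$ with $\mu^2=\tau^2(1-c)$.

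Put $\Lambda=f_1(\cS x_1)$. This set is closed under multiplication, since $f_1(SAS'x_1)=f_1(Sx_1)f_1(S'x_1)$. It contains $\tau=f_1(Bx_1)$ and $\tau\delta=f_1(AB^2x_1)$. From $ASA=f_1(Sx_1)A$ we get $\Lambda A\subseteq\cS$, and therefore
$$
\Lambda\mu\subseteq\Sigma(\cS)\subseteq W.
$$
By the first part of Lemma \ref{lem-rot}, each element of $\Lambda$ is real or purely imaginary. Hence $\tau^4>0$, and $c=\tau\delta/\tau^2$ is real or purely imaginary. Since $|c|\le1$, it follows that $|\arg(1-c)|\le\pi/4$. The number $z=\tau\mu$ has square $\tau^4(1-c)$, so it makes an angle of at most $\pi/8$ with the real axis. As $\Lambda z\subseteq\Lambda\mu\subseteq W$, the second part of Lemma \ref{lem-rot} gives $\Lambda\subseteq\RR$.

It follows that $c\in[-1,1)$ and that $\mu$ is real. Each $\lambda\in\Lambda$ is now the quotient of the real members $\lambda\mu$ and $\mu$ of $\Sigma(\cS)$. So $x=x_1$ and $f=f_1$ have the required property.
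\end{proof}

\begin{thm}\label{thm-main}
Let $\cS\subseteq\Mn$, $n\ge2$, be an irreducible semigroup. Suppose that, for all $A,B\in\cS$, every nonzero eigenvalue of $AB-BA$ makes an angle smaller than $\pi/3$ with the real axis. Then $\cS$ is realizable over the subfield of $\RR$ generated by the real eigenvalues of its ring commutators. For every $n\ge2$, the statement becomes false if the angle $\pi/3$ is allowed.
\end{thm}
\begin{proof}
The hypothesis says that $\Sigma(\cS)\subseteq W$. Lemmas \ref{lem-finiterank} and \ref{lem-func} show that $\cS$ is realizable over $F(\cS)$. The last assertion is Example \ref{ex-sharp}.
\end{proof}

\begin{cor}
Let $F$ be a subfield of $\RR$. An irreducible semigroup in $\Mn$, $n\ge2$, whose ring commutators have spectra in $F$ is realizable over $F$. \qed
\end{cor}

We end with infinite dimensions. Semigroups of compact operators that themselves have real spectra were studied in \cite{BMR}, and semigroups with quasinilpotent ring commutators in \cite{RRS}.

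\begin{thm}\label{thm-compact}
Let $\cS$ be an irreducible semigroup of bounded operators on a complex Banach space $\cX$ of dimension at least two, and suppose that the set $\cI$ of its compact members contains a nonzero operator. Suppose also that, for some $\theta<\pi/3$, every nonzero point of $\Sigma(\cI)$ makes an angle of at most $\theta$ with the real axis. Then $\cS$ leaves invariant a closed real-linear subspace $\cX_0$ such that $\cX_0\cap i\cX_0=\{0\}$ and $\cX_0+i\cX_0$ is dense in $\cX$.
\end{thm}
\begin{proof}
The ideal $\cI$ is irreducible, and so is the norm closure $\cT$ of $\RR^+\cI$. The spectrum is continuous on the compact operators, so $\Sigma(\cT)$ obeys the same bound $\theta$. In particular $\Sigma(\cT)\subseteq W$.

By Turovskii's theorem \cite{T}, a semigroup of compact quasinilpotent operators on $\cX$ is reducible. So some $K\in\cI$ has spectral radius $\rho>0$. A standard argument (see \cite{RR}) now gives an operator of finite rank in $\cT$. Namely, take the Riesz decomposition $K=K_1\oplus K_2$ in which $K_1$ corresponds to the eigenvalues of modulus $\rho$. Then $K_1$ acts on a finite-dimensional space, and $K_2^j/\|K^j\|\to0$. Hence a subsequence of $K^j/\|K^j\|$ converges to a finite-rank operator of norm one.

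Lemma \ref{lem-finiterank}, applied to $\cT$, gives nonzero $x$ and $f$ with $f(\cI x)\subseteq\RR$. Put
$$
\cX_0=\{v\in\cX: f(\cI v)\subseteq\RR\}.
$$
This is a closed real-linear subspace. It is invariant under $\cS$ because $\cI\cS\subseteq\cI$. It contains $\cI x$, whose complex span is dense. If $v\in\cX_0\cap i\cX_0$, then $f(\cI v)=\{0\}$, and $v=0$ by the irreducibility of $\cI$.
\end{proof}

\begin{remark}
One cannot require $\cX_0+i\cX_0=\cX$. Let $(x_j)$ be a Schauder basis with coefficient functionals $(f_j)$. The operators $x_j\otimes f_k$, together with $0$, form an irreducible semigroup with commutator spectra in $\{0,\pm1\}$. If $\cX=\cX_0\oplus i\cX_0$ with $\cX_0$ closed and invariant, then the associated conjugation is bounded and commutes with the semigroup, so it multiplies all the $x_j$ by one scalar. Suppose that this happens for all the bases $(\epsilon_jx_j)$ with $\epsilon_j\in\{1,i\}$. Composing two such conjugations shows that every change of signs $x_j\mapsto\epsilon_j^2x_j$ is bounded. This fails when $(x_j)$ is a conditional basis.
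\end{remark}

\begin{thebibliography}{00}

\bibitem{B} J.~Bernik, \textsl{The eigenvalue field is a splitting field}, Arch. Math. 88 (2007), 481--490.

\bibitem{BMR} J.~Bernik, M.~Mastnak, H.~Radjavi, \textsl{Realizing irreducible semigroups and real algebras of compact operators}, J. Math. Anal. Appl. 348 (2008), 692--707.

\bibitem{BMR1} J.~Bernik, M.~Mastnak, H.~Radjavi, \textsl{Positivity and matrix semigroups}, Linear Algebra Appl. 434 (2011), 801--812.

\bibitem{Br} K.~S.~Brown, \textsl{Cohomology of Groups}, Springer, New York, 1982.

\bibitem{G} R.~M.~Guralnick, \textsl{Triangularization of sets of matrices}, Linear and Multilinear Algebra 9 (1980), 133--140.

\bibitem{MR} M.~Mastnak, H.~Radjavi, \textsl{Matrix semigroups whose ring commutators have real spectra are realizable}, arXiv:1509.04970 (2015).

\bibitem{RR} H.~Radjavi, P.~Rosenthal, \textsl{Simultaneous Triangularization}, Springer, New York, 2000.

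\bibitem{RRS} H.~Radjavi, P.~Rosenthal, V.~Shulman, \textsl{Operator semigroups with quasinilpotent commutators}, Proc. Amer. Math. Soc. 128 (2000), 2413--2420.

\bibitem{RY} H.~Radjavi, B.~R.~Yahaghi, \textsl{On irreducible algebras spanned by triangularizable matrices}, Linear Algebra Appl. 436 (2012), 2001--2007.

\bibitem{RY2} H.~Radjavi, B.~R.~Yahaghi, \textsl{Burnside's theorem in the setting of general fields}, arXiv:1811.04243 (2018).

\bibitem{T} Yu.~V.~Turovskii, \textsl{Volterra semigroups have invariant subspaces}, J. Funct. Anal. 162 (1999), 313--322.

\end{thebibliography}
\end{document}
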